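\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf Isolated singularities of supercritical elliptic equations with reaction terms involving the function and its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify the isolated singularities of positive solutions of $-\Delta u=u^p+M|\nabla u|^{2p/(p+1)}$ for every $p>\frac N{N-2}$, when $M$ exceeds a threshold which is asymptotically sharp as $N\to\infty$. The tool is a monotonicity formula that needs no variational structure. We disprove a conjecture of Bidaut-V\'eron, Garcia-Huidobro and V\'eron on separable solutions, and confirm another one. In high dimension we find non-radial singularities inside the range where the Liouville theorem holds.}

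\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour near an isolated singularity of the positive $C^2$ solutions of
\begin{equation}\label{E}
-\Delta u=u^p+M|\nabla u|^q,\qquad q=\frac{2p}{p+1},
\end{equation}
where $N\ge3$, $p>\frac N{N-2}$ and $M\ge0$. Put $\alpha=\frac2{p-1}$ and $K=N-2-\alpha>0$. The equation is invariant under $T_R[u](x)=R^\alpha u(Rx)$. It has the explicit solution $U_*=X|x|^{-\alpha}$, where $X$ is the positive root of $X^{p-1}+M\alpha^qX^{q-1}=\alpha K$. For $M=0$ the classical picture is as follows.\smallskip

\noindent 1- If $p<\frac{N+2}{N-2}$, a singularity is removable or asymptotic to $U_*$ \cite{GS}.\smallskip

\noindent 2- If $p=\frac{N+2}{N-2}$, every singularity is asymptotically radial \cite{CGS}.\smallskip

\noindent 3- If $\frac{N+2}{N-2}<p<\frac{N+1}{N-3}$, statement 1 holds for the solutions bounded by $C|x|^{-\alpha}$ \cite{BV}.\smallskip

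For $M\ne0$, Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV} obtained the Liouville theorem and the universal estimate
\begin{equation}\label{univ}
u(x)+|\nabla u(x)|^{\frac2{p+1}}\le C\dist(x,\partial\Omega)^{-\alpha},\qquad C=C(N,p,M),
\end{equation}
in two cases: $M$ large, or $|M|$ small and $p<\frac{N+2}{N-2}$. They described the radial solutions in \cite{BGV2}. Ma, Wu and Zhang \cite{MWZ} proved the Liouville theorem for all $M>0$ and $p\le\frac{N+2}{N-2}$, and Liu and Shi \cite{LS} extended it to other values of $q$ by moving spheres. For $M<0$ see \cite{BV2}.

These estimates bound the size of a singularity, but say nothing of its shape. The known ways of finding the shape use either an energy (see \cite{GS,BV} and, for the $p$-Laplacian, \cite{XY}) or the Kelvin transform. Equation \eqref{E} has no known energy, and the Kelvin transform acts in the wrong direction when $p>\frac{N+2}{N-2}$. We know of no classification for $M>0$ in this range.

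The results are best expressed through the numbers
\begin{equation}\label{tau}
\mu=M(\alpha X)^{q-1},\qquad \tau=2\alpha+q\mu .
\end{equation}
One has $M=\mu\,\alpha^{-\frac p{p+1}}(K-\mu)^{-\frac1{p+1}}$. Thus $\mu$ increases from $0$ to $K$ as $M$ goes from $0$ to $\infty$, and $\tau$ increases to
\begin{equation}\label{tauinf}
\tau_\infty=N-4+(\alpha+1)+\frac{N-1}{\alpha+1}\ \ge\ N-4+2\sqrt{N-1}.
\end{equation}
When $M=0$, the exponents $\frac{N+2}{N-2}$ and $\frac{N+1}{N-3}$ correspond to $\tau=N-2$ and $\tau=N-3$. Our main result puts no upper bound on $p$ and no growth or symmetry assumption on $u$.\medskip

\noindent{\bf Theorem A} {\it Let $N\ge3$ and $p>\frac N{N-2}$. There is $\eta=\eta(N,p)>0$ such that, if $M\ge0$ and
\begin{equation}\label{H}
\tau>N-4+2\sqrt{N-1}-\eta,
\end{equation}
in particular if $M$ is large, the following assertions hold.\smallskip

\noindent 1- There is no positive solution of \eqref{E} in $\R^N$, and \eqref{univ} holds for every positive solution in a domain $\Omega\neq\R^N$.\smallskip

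\noindent 2- A positive solution in $B_1\setminus\{0\}$ either extends to a $C^2$ solution in $B_1$, or satisfies $|x|^\alpha u(x)\to X$ as $x\to0$.\smallskip

\noindent 3- A positive solution in $\R^N\setminus\overline B_1$ satisfies either $|x|^\alpha u(x)\to X$ or $|x|^{N-2}u(x)\to\ell\in(0,\infty)$ as $|x|\to\infty$.\smallskip

\noindent 4- The positive solutions in $\R^N\setminus\{0\}$ are $U_*$ and the rescalings $T_R[W]$ of a single radial solution $W$, which decays like $|x|^{2-N}$.}\medskip

The inequality $\tau\ge N-4+2\sqrt{N-1}$ says that $U_*$ is a repelling node of the radial equation. It reads $M\ge M_1$, where $M_1$ corresponds to $q\mu=(N-4+2\sqrt{N-1}-2\alpha)_+$. This explicit number is finite except when $\alpha+1=\sqrt{N-1}$, and the margin $\eta$ takes care of that exponent.

The proof rests on a new monotonicity formula. Its model is the family of formulas for harmonic functions due to Colding \cite{Co} and Agostiniani and Mazzieri \cite{AM}. Here the weights are not powers of the gradient: for large gradients they are read off a radial solution.

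We next consider separable solutions $u=|x|^{-\alpha}\omega(x/|x|)$, for which
\begin{equation}\label{S}
-\Delta'\omega+\alpha K\omega=\omega^p+M\left(\alpha^2\omega^2+|\nabla'\omega|^2\right)^{\frac q2}\quad\text{on }S^{N-1}.
\end{equation}
If $p>\frac{N+1}{N-3}$, let $M_0>0$ be defined by $\tau=N-3$. A branch $(M(s),\omega_s)$ of non-constant solutions bifurcates from the constant one at $M_0$ \cite[Section 6]{BGV}. The last remark of that section conjectures that $M(s)<M_0$, and that all solutions are constant for $M>M_0$. It also suggests that they are constant for all $M\ge0$ when $p<\frac{N+1}{N-3}$. The suggestion is correct, but the conjecture fails for every $p>\frac{N+1}{N-3}$.\medskip

\noindent{\bf Theorem B} {\it 1- Let $\frac N{N-2}<p\le\frac{N+1}{N-3}$ (any $p>3$ if $N=3$) and $M\ge0$, with $M>0$ if $p=\frac{N+1}{N-3}$. Then $X$ is the only positive solution of \eqref{S}.\smallskip

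\noindent 2- Let $N\ge4$ and $p>\frac{N+1}{N-3}$. Then $M(s)>M_0$ for small $s\ne0$. Hence \eqref{S} has non-constant positive solutions for all $M$ in a right neighbourhood of $M_0$.}\medskip

For fixed $p$ we have $M_1/M_0\to1$ as $N\to\infty$, so the threshold in Theorem A is asymptotically sharp. In view of the case $M=0$, one might hope that singularities are asymptotically radial whenever the Liouville theorem holds. This is false.\medskip

\noindent{\bf Theorem C} {\it Let $0<k\le\frac1{10}$ and $\frac1{8k}+\frac14<\delta<\frac{(2-k)^2}{24k}$. For large $N$, define $p$ and $M>0$ by
$$\alpha=k(N-1)-1,\qquad\tau=N-3+2\delta .$$
Then \eqref{E} has no positive solution in $\R^N$ and \eqref{univ} holds, but \eqref{S} has a non-constant positive solution.}\medskip

The interval for $\delta$ is non-empty because $1-10k+k^2>0$. Letting $k\to0$, we see that the term $2\sqrt{N-1}$ in \eqref{H} cannot be replaced by any constant. We do not determine the exact set of $(p,M)$ for which all singularities are asymptotically radial.

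\section{The pointwise method}

From now on $n=N-1$. Let $U$ be the radial solution with $U(0)=1$ and $U'(0)=0$. It decreases while it is positive, and $U'$ cannot blow up during this time since $q<2$. If $U$ never vanishes, then
\begin{equation}\label{rad}
U\le Cr^{-\alpha},\qquad 0\le-rU'\le(N-2)U .
\end{equation}
The first bound follows from $-r^nU'\ge r^NU^p/N$. For the second, $rU'+(N-2)U$ decreases, and if it became negative then $U$ would tend to $-\infty$.

\subsection{A priori estimates}

The next statement is a gradient comparison in the tradition of \cite{Mo,Kr,BQ}; see also \cite{EGM,Su}. It is only a tool here, and we claim no novelty for it.

\begin{proposition}\label{P1}
If $U$ vanishes at a finite radius, then \eqref{univ} holds and \eqref{E} has no positive solution in $\R^N$.
\end{proposition}

\Proof We first exclude a solution $u\ge0$ in $\R^N$ with $u$ and $\nabla u$ bounded and $m=\sup u>0$. Let $J$ be the closure of the range of $(u,|\nabla u|)$. Taking limits of translates, we see that every point of $J$ is attained by an entire solution $w\ge0$ such that $(w,|\nabla w|)$ stays in $J$.

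Put $U_\lambda(r)=\lambda U(\lambda^{1/\alpha}r)$ and $G_\lambda=|U_\lambda'|\circ U_\lambda^{-1}$ on $[0,\lambda]$. For large $\lambda$ the set $J$ lies below the graph of $G_\lambda$. Let $\lambda\ge m$ be the least value for which it does.

Suppose $\lambda>m$. Then $J$ touches the graph, so there is $w$ as above with $|\nabla w|\le G_\lambda(w)$ and equality at some point. There $\nabla w\neq0$, hence $w>0$ in $\R^N$. The function $\rho=U_\lambda^{-1}(w)$ is bounded, and $\zeta=|\nabla\rho|^2-1\le0$. Near a zero of $\zeta$ the equation becomes $\Delta\rho=n/\rho+B(\rho,\zeta)\zeta$ with $B$ smooth. The second derivative $\rho_{\nu\nu}$ in the direction of $\nabla\rho$ is $O(|\nabla\zeta|)$. Bochner's identity gives
$$\tfrac12\Delta\zeta\ge\tfrac1n(\Delta\rho-\rho_{\nu\nu})^2+\nabla\rho\cdot\nabla\Delta\rho\ge-C(|\zeta|+|\nabla\zeta|),$$
because the terms $\pm n/\rho^2$ cancel. By the strong maximum principle the zero set of $\zeta$ is open. So $|\nabla\rho|\equiv1$ in $\R^N$, which is impossible for a bounded function.

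Thus $\lambda=m$. Choose $w$ with $w(0)=m$. Then $U_m^{-1}(w)$ is $1$-Lipschitz and vanishes at $0$. Hence $w\ge U_m(|x|)$ in the ball where $U_m>0$, with equality at the centre. By the strong maximum principle $w=U_m$ in this ball, which contradicts $w>0$.

Now let $\mathcal M=u^{1/\alpha}+|\nabla u|^{1/(\alpha+1)}$. If \eqref{univ} fails, the doubling lemma \cite[Lemma 5.1]{PQS} gives solutions $u_j$ and points $x_j$ with $\mathcal M_j\le2\mathcal M_j(x_j)$ in the ball of centre $x_j$ and radius $j/\mathcal M_j(x_j)$. Rescaling and letting $j\to\infty$ produces a solution of the type just excluded. The Liouville theorem follows from \eqref{univ} in large balls.\qed

\subsection{Small solutions}

We say that a positive solution, defined in a punctured neighbourhood of $0$ or near $\infty$, is {\it tame} there if $|x|^\alpha u+|x|^{\alpha+1}|\nabla u|$ is bounded. It is {\it small} if this quantity tends to $0$. A tame solution satisfies
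\begin{equation}\label{lin}
-\Delta u=\mathbf B\cdot\nabla u+C_0u,\qquad |x||\mathbf B|+|x|^2C_0\le C,
\end{equation}
with $\mathbf B=M|\nabla u|^{q-2}\nabla u$ and $C_0=u^{p-1}$. It therefore obeys a uniform Harnack inequality on dyadic annuli, and $|x||\nabla u|\le Cu$.

\begin{lemma}\label{small}
If $u$ is small at $0$, the singularity is removable. If $u$ is small at $\infty$, then $|x|^{N-2}u$ has a finite positive limit.
\end{lemma}

\Proof Now $|x||\mathbf B|+|x|^2C_0\to0$. For each $s\in(0,N-2)$, $|x|^{-s}$ is then a positive strict supersolution of \eqref{lin} near the point considered. Comparing $u$ with $C_s|x|^{-s}+\varepsilon|x|^{-\alpha}$ on annuli, we get $u+|x||\nabla u|=O(|x|^{-s})$.

At $0$ take $s$ small. The equation holds across $0$, with a right-hand side in $L^r$ for some $r>N/2$. Since $q<2$, the usual bootstrap gives $u\in C^2$.

At $\infty$ take $s$ close to $N-2$. Since $(N-2)p>N$ and $(N-1)q>N$, the right-hand side is $O(|x|^{-N-\varepsilon})$, so the limit exists. It is positive because $u$ is superharmonic.\qed

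\section{The integral method}

\subsection{A differential identity}

Write $u=Xv^{-\alpha}$ and $\xi=|\nabla v|^2$. Then \eqref{E} becomes
\begin{equation}\label{V}
v\Delta v=\Psi(\xi),\qquad\Psi(\xi)=\kappa\xi+\mu\xi^\beta+c,
\end{equation}
where $\kappa=\alpha+1$, $\beta=\frac q2=\frac12+\frac1{2\kappa}$ and $c=K-\mu>0$. The solution $U_*$ corresponds to $v=|x|$. Put
$$D(\xi)=\Psi(\xi)-n\xi,\qquad d=-D'(1)=K-\beta\mu>0 .$$
The function $D$ is concave, positive on $[0,1)$ and negative on $(1,\infty)$. Since $\tau=2\Psi'(1)-2=2n-2-2d$, condition \eqref{H} means
$$d<d_*+\tfrac\eta2,\qquad d_*=\tfrac12(\sqrt n-1)^2 .$$

Where $\xi>0$, $v$ is smooth. There we set $\nu=\nabla v/|\nabla v|$ and $A=v\nabla^2v$. We write $A\nu=a\nu+A'$ with $A'\perp\nu$, and denote by $A''$ the trace-free part of the restriction of $A$ to $\nu^\perp$.

\begin{lemma}\label{id}
Let $h,g$ be locally Lipschitz and piecewise smooth on $[0,\infty)$, with $h=0$ and $g$ constant near $0$. Set
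$$\gamma=\tfrac{n+1}nh+2\xi h',\qquad E=g-\tfrac1nh\Psi,\qquad\Theta=\Psi'-\tfrac{\Psi}{n\xi}-\tfrac{n-1}2 .$$
Then $Z=\frac12v^{1-n}h(\xi)\nabla\xi-v^{-n}g(\xi)\nabla v$ is locally Lipschitz, and almost everywhere
\begin{gather}
v^N\dv Z=Q+\left(\gamma+\tfrac{n-1}nh\right)|A'|^2+h|A''|^2,\label{div}\\
Q=\gamma a^2+2\xi(h\Theta-g')\,a-ED.\notag
\end{gather}
\end{lemma}

\Proof We have $v\nabla\xi=2A\nabla v$. By Bochner's identity and \eqref{V},
$$\tfrac12v^2\Delta\xi=|A|^2+2\xi\Psi'a-\xi\Psi .$$
Hence
\begin{align*}
v^N\dv Z={}&h\left(|A|^2+2\xi\Psi'a-\xi\Psi\right)+2\xi h'\left(a^2+|A'|^2\right)\\
&-(n-1)h\xi a-gD-2\xi g'a .
\end{align*}
It remains to insert $|A|^2=a^2+2|A'|^2+\frac1n(\Psi-a)^2+|A''|^2$. Near the critical points of $v$ the formula reduces to $v^N\dv Z=-gD$. On a level set of $\xi$ we have $\nabla\xi=0$ almost everywhere, so we may use right derivatives at the corners of $h$ and $g$.\qed

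For a radial solution $v=V(r)$ we have $a=VV''$. With $b=VV'/r$,
\begin{equation}\label{ab}
a+nb=\Psi,\qquad\frac{d\xi}{dr}=\frac{2aV'}V,\qquad2\xi a\frac{db}{d\xi}=b(\xi+a-b),
\end{equation}
the last relation holding where $aV'\ne0$. In the variables $t=\ln r$, $y=r^\alpha u/X=(r/V)^{\alpha}$ and $z=-r^{\alpha+1}u'/(\alpha X)$, the radial equation is
\begin{equation}\label{sys}
\dot y=\alpha(y-z),\qquad\dot z=-Kz+cy^p+\mu z^q .
\end{equation}

\subsection{Construction of the weights}

\begin{lemma}\label{weights}
Assume \eqref{H} with $\eta(N,p)$ small enough. There exist $h,g$ as in Lemma \ref{id}, a number $\xi_2>1$ and a continuous function $\bar a>0$ on $[\xi_2,\infty)$ such that:

\noindent(i) $h\ge0$, $\gamma\ge0$, $Q\ge0$ and $h(1)=g(1)=1$;

\noindent(ii) $Q>0$ for every $a$, if $\xi\in[0,\xi_2)\setminus\{1\}$;

\noindent(iii) $\gamma>0$ and $Q=\gamma\,(a-\bar a(\xi))^2$ if $\xi\ge\xi_2$;

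\noindent(iv) $\xi h+|g|=o(\xi^{\frac{n-1}2})$ as $\xi\to\infty$.
\end{lemma}

\Proof In Steps 1--3 we assume $d\le d_*$. Then $d<\frac{n-2}2$ if $n\ge3$, and $d<\frac4{43}$ if $n=2$. By concavity, $\Psi'\ge n-d$ and $D\le d(1-\xi)$ on $(0,1]$.\smallskip

\noindent{\it Step 1: Near $\xi=1$.} Let $\xi_1=1$ if $n\ge3$ and $\xi_1=\frac{16}{81}$ if $n=2$. On $[\xi_1,\xi_2]$ take
$$h=\xi^{-\frac{n+1}{2n}},\qquad g'=h\Theta,\qquad g(1)=1 .$$
Then $\gamma=0$, $Q=-ED$, $E(1)=0$ and
$$E'=\tfrac{n-1}n\,h\left(\Psi'-\tfrac n2-\tfrac\Psi{2n\xi}\right).$$
In particular $E'(1)=\frac{n-1}n(\frac{n-1}2-d)>0$, so $E'>0$ on $[1,\xi_2]$ if $\xi_2$ is close to $1$. If $n=2$, then $E'\ge\frac h2(\frac12-\frac{3d}4-\frac d{4\xi})>0$ on $[\xi_1,1]$, and integration gives
\begin{equation}\label{n2}
E(\xi_1)\le-\tfrac13+\tfrac{43}{48}d .
\end{equation}
Thus $E$ and $D$ have opposite signs, and (ii) holds on this interval.\smallskip

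\noindent{\it Step 2: Small gradients.} For $\xi<\xi_1$ take $h=h(\xi_1)(\xi_1/\xi)^{1/2}$ and $g'=h(\Psi'-\frac{n+1}2)$. With $F=g-\xi h$ we find
$$\gamma=\frac hn,\qquad Q=\frac hn(a-D)^2-FD,\qquad F'=h\left(\Psi'-\frac{n+2}2\right).$$
If $n\ge3$, then $F(1)=0$ and $F'>0$. If $n=2$, then $F'\ge-dh$ and $F(\xi_1)=E(\xi_1)+\frac12h(\xi_1)D(\xi_1)$. Hence, by \eqref{n2},
$$F\le F(\xi_1)+2d\,\xi_1h(\xi_1)\le-\tfrac13+\left(\tfrac{43}{48}+\tfrac{65}{48}+\tfrac{64}{48}\right)d=-\tfrac13+\tfrac{43}{12}d<0 .$$
In both cases $Q>0$, and $g=F+\xi h$ is negative at some small $\xi_3>0$.

We now change the definition for $\xi<\xi_3$. On a short interval $[\xi_3-\varepsilon,\xi_3]$ let $h$ be affine, with $h(\xi_3-\varepsilon)=0$, and let $g'=h\Theta$. On $[0,\xi_3-\varepsilon]$ let $h=0$ and let $g$ be constant. For small $\varepsilon$, $g$ stays negative. Then $\gamma\ge0$ and $Q\ge-gD>0$.\smallskip

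\noindent{\it Step 3: Large gradients.} Put $a_2=\frac n{n-1}E(\xi_2)/h(\xi_2)>0$. Let $V$ be the radial solution with $V'(1)=\sqrt{\xi_2}$ and $V(1)V'(1)=(\Psi(\xi_2)-a_2)/n$, so that $a=a_2$ at $r=1$. We claim that, if $\xi_2$ is close to $1$,
\begin{equation}\label{exit}
y\text{ reaches $0$ at a finite time $T$, and $y<1$, $\dot y<0$ on $[0,T]$.}
\end{equation}
We use convexity, as in \cite{JL}. Let $w=1-y$. Bounding $cy^p+\mu z^q$ from below by its tangent plane at $(1,1)$, we get from \eqref{sys}
$$\ddot w-(n-1-2d)\dot w+2d\,w\ge0 .$$
Since $d\le d_*$, the characteristic roots $\lambda_1,\lambda_2$ are real and lie in $(0,n-1)$. So $(\dot w-\lambda_1w)e^{-\lambda_2t}$ is nondecreasing. To first order in $\xi_2-1$,
$$V(1)-1\sim\frac{\xi_2-1}{2n},\qquad w(0)\sim\frac{\alpha(\xi_2-1)}{2n},\qquad\dot w(0)\sim(n-1)w(0).$$
Thus $\dot w>\lambda_1w>0$ at $t=0$, and therefore for as long as $y>0$. Since $q<2$, $z$ cannot blow up while $y\in(0,1)$. This proves \eqref{exit}.

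Let $Y=V/r$. By \eqref{exit} we have $V'>Y>1$, and both $Y$ and $V'/Y=z/y$ tend to $\infty$ as $t\to T$. At a zero of $a$ we would have $\dot\xi=0$ and $\dot a=-nV'\dot Y<0$. Then $a$ would remain negative and $\xi$ bounded, which is absurd. So $a>0$, and $\xi$ increases from $\xi_2$ to $\infty$. We may regard $a$, $b$ and $Y=b/\sqrt\xi$ as functions $\bar a,\bar b,\bar Y$ of $\xi$. For $\xi\ge\xi_2$ set
$$h=C\,\xi^{-1}\bar Y^{\,n-1},\qquad g=h\,(\bar a+\bar b),$$
where $C$ makes $h$ continuous. Then $E=\frac{n-1}nh\bar a$, so $g$ is continuous by the choice of $a_2$. From \eqref{ab},
$$\gamma=-\frac{n-1}n\,\frac{hD}{\bar a}>0,\qquad g'=h\left(\Psi'-\frac\Psi\xi+\frac{n-1}2\right).$$
Hence $2\xi(h\Theta-g')=-2\gamma\bar a$ and $-ED=\gamma\bar a^2$, which is (iii). Property (iv) follows from $\bar Y=o(\sqrt\xi)$ and $0<g\le h\Psi$.\smallskip

\noindent{\it Step 4: The margin $\eta$.} Fix $N$ and $p$, and let $c$ vary in $[0,K]$, with $\mu=K-c$. The construction for $c>0$ used only three facts: the strict bounds $d<\frac{n-2}2$ or $d<\frac4{43}$; the inequality $E'>0$ on $[1,\xi_2]$; and \eqref{exit}. For fixed $\xi_2$ these are open conditions on $c\in[0,K]$. We have proved them on the set $\{d\le d_*\}$, and the proofs remain valid at $c=0$. This set contains $c=0$ by \eqref{tauinf}, and $d$ is an increasing affine function of $c$. So the three facts hold for $d<d_*+\eta/2$, with some $\eta>0$.\qed

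\subsection{The monotonicity formula}

Fix $\phi\in C_c^\infty((1,2))$ with $\phi\ge0$ and $\int\phi(s)\frac{ds}s=1$. With the weights of Lemma \ref{weights}, define
$$\mathcal F_u(R)=\int\phi\left(\frac{|x|}R\right)\frac{Z\cdot x}{|x|^2}\,dx=\int_1^2\phi(s)\left(\int_{\partial B_{Rs}}Z\cdot\frac x{|x|}\,dS\right)\frac{ds}s .$$
It is scale invariant: $\mathcal F_{T_R[u]}(s)=\mathcal F_u(Rs)$. Moreover $\mathcal F_{U_*}\equiv-|S^{n}|$.

\begin{proposition}\label{mono}
Assume \eqref{H}. Then $\mathcal F_u$ is nondecreasing for every positive solution $u$ in an annulus. Furthermore:\smallskip

\noindent 1- If $u$ is a solution in $\R^N\setminus\{0\}$, tame at $0$ and at $\infty$, and $\mathcal F_u$ is constant, then $u=U_*$.\smallskip

\noindent 2- Let $u$ be tame at $0$ (resp. $\infty$). As $R\to0$ (resp. $R\to\infty$), either $T_R[u]\to U_*$ in $C^2_{loc}(\R^N\setminus\{0\})$ and $\mathcal F_u(R)\to-|S^n|$, or $u$ is small and $\mathcal F_u(R)\to0$.
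\end{proposition}

\Proof Monotonicity follows from \eqref{div} and Lemma \ref{weights}-(i).\smallskip

\noindent 1- Here $\dv Z=0$ almost everywhere. By (ii), the open set where $\xi<\xi_2$ and $\xi\ne1$ is empty. By connectedness, $\xi\equiv1$ or $\xi\ge\xi_2$ everywhere.

Suppose $\xi\ge\xi_2$. Then $a=\bar a(\xi)$ and $A'=0$, that is, $v\nabla\xi=2\bar a(\xi)\nabla v$. Hence $\ln v-\int_{\xi_2}^\xi\frac{ds}{2\bar a(s)}$ is constant, and $u$ is bounded. By Lemma \ref{small}, $u$ extends to $\R^N$. It tends to $0$ at infinity, so it has a maximum point. There $\xi=0$, a contradiction.

So $\xi\equiv1$. Then $A\nu=0$, $A''=0$ and $\operatorname{tr}A=n$. Thus $A=I-\nu\otimes\nu$, or equivalently $\nabla^2(v^2/2)=I$. Since $|\nabla v|=1$, we get $v=|x-x_0|$. Since $v>0$ off the origin, $x_0=0$.\smallskip

\noindent 2- Let $H(\xi)=\int_0^\xi h$. An integration by parts gives
$$\mathcal F_u(1)=-\int\left[\frac{H(\xi)}2\dv\left(v^{1-n}\phi(|x|)\frac x{|x|^2}\right)+v^{-n}g(\xi)\phi(|x|)\frac{\nabla v\cdot x}{|x|^2}\right]dx .$$
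This expression is continuous under $C^1$ convergence of positive functions. Apply it to $T_R[u]$. On $\{1<|x|<2\}$ the corresponding $v$ is comparable to a constant $Y\ge c_0>0$, and $|\nabla v|\le CY$. Therefore
$$|\mathcal F_u(R)|\le CY^{1-n}\sup_{\xi\le CY^2}\left(H(\xi)+|g(\xi)|\right).$$
By (iv) the right-hand side is bounded, and it tends to $0$ as $Y\to\infty$. So $\mathcal F_u$ has a finite limit $\mathcal F_0$.

The family $T_R[u]$ is relatively compact in $C^2_{loc}$. If a limit point is $0$, then $\mathcal F_0=0$. Any other limit point is a positive tame solution in $\R^N\setminus\{0\}$ with $\mathcal F\equiv\mathcal F_0$. It equals $U_*$ by assertion 1, and then $\mathcal F_0=-|S^n|$. The two cases exclude each other, so the whole family converges.\qed

\subsection{Proof of Theorem A}

{\it Step 1: Assertions 1, 2 and 3.} Suppose that $U$ never vanishes. It is small at $0$, and tame at $\infty$ by \eqref{rad}. Then $\mathcal F_U$ is nondecreasing, with limit $0$ at $0$ and a nonpositive limit at $\infty$. So it is constant and $U=U_*$, which is absurd. Proposition \ref{P1} now gives assertion 1. All the solutions in assertions 2 and 3 are therefore tame, and these assertions follow from Proposition \ref{mono} and Lemma \ref{small}.\smallskip

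\noindent{\it Step 2: Symmetry of global solutions.} Let $u$ be a positive solution in $\R^N\setminus\{0\}$. By assertions 1 and 2, $u\sim U_*$ at $0$. If also $u\sim U_*$ at $\infty$, then $\mathcal F_u$ is constant and $u=U_*$.

Otherwise $u$ is small at $\infty$, and we can move planes as in \cite{CL}. For $\lambda>0$ let $u_\lambda$ be the reflection of $u$ in $\{x_1=\lambda\}$. Put $w_\lambda=u_\lambda-u$ in $\{x_1>\lambda\}$. This function tends to $+\infty$ at $2\lambda e_1$, and elsewhere it solves a linear equation $-\Delta w=\mathbf B\cdot\nabla w+C_0w$ with locally bounded coefficients.

If $w_\lambda$ is negative somewhere, then $|x|^\alpha w_\lambda$ has a negative minimum at some $\bar x$. At this point $u_\lambda<u$ and $|\nabla u_\lambda|\le|\nabla u|+\alpha u/|\bar x|$. Hence $|\bar x||\mathbf B|+|\bar x|^2C_0$ is small when $|\bar x|$ is large, uniformly in $\lambda$. As $-\Delta|x|^{-\alpha}=\alpha K|x|^{-\alpha-2}$, it follows that $|\bar x|\le R_0$, with $R_0$ independent of $\lambda$. In particular $w_\lambda\ge0$ for $\lambda\ge R_0$.

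Let $\lambda_0$ be the infimum of the $\lambda'>0$ such that $w_\lambda\ge0$ for all $\lambda\ge\lambda'$. If $\lambda_0>0$, then $w_{\lambda_0}>0$ in the open half-space, and its normal derivative does not vanish on the plane. But the points $\bar x$ associated with a sequence $\lambda_j\uparrow\lambda_0$ accumulate at a point where $w_{\lambda_0}$ and $\nabla w_{\lambda_0}$ both vanish. Hence $\lambda_0=0$. The direction being arbitrary, $u$ is radial.\smallskip

\noindent{\it Step 3: The solution $W$.} The origin is a saddle point of \eqref{sys}, with eigenvalues $\alpha$ and $-K$. The orbit of the solution in Step 2 is the only branch of the stable manifold in the positive quadrant. This gives uniqueness up to $T_R$.

Conversely, the orbit of $U$ leaves the origin tangentially to the $y$-axis and ends on the positive $z$-axis. Together with a segment of that axis, it bounds a region which contains the stable branch near the origin. Since $\dot y<0$ on the segment, this region is invariant backward in time. The stable branch thus defines a positive solution $W$ in $\R^N\setminus\{0\}$.\qed

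\section{Separable solutions}

With $\omega=Xv^{-\alpha}$, equation \eqref{S} becomes
\begin{equation}\label{SV}
v(\Delta'v+nv)=\Psi(\xi),\qquad\xi=v^2+|\nabla'v|^2,\qquad\text{on }S^n .
\end{equation}
We set $\chi(\xi)=\Psi(\xi)-\frac n2(\xi+1)$, so that $\chi(1)=0$ and $2\chi'(1)=\tau-(N-3)$.

\subsection{Proof of Theorem B}

{\it Assertion 1.} We follow Obata's method \cite{Ob}, as in \cite{GS,BV}. Let $S=\nabla'^2v+v\,\mathrm{Id}$, and let $S_0$ be its trace-free part. Then $v\operatorname{tr}S=\Psi$, $\nabla'\xi=2S\nabla'v$ and $\dv S_0=\frac{n-1}n\nabla'\operatorname{tr}S$. Integrating by parts,
\begin{align*}
\int v^{1-n}|S_0|^2&=(n-1)\int v^{-n}S_0(\nabla'v,\nabla'v)-\frac{n-1}n\int v^{1-n}\nabla'v\cdot\nabla'\frac\Psi v\\
&=-\frac{n-1}n\int v^{-n}\nabla'v\cdot\nabla'\chi(\xi)=\frac{n-1}n\int v^{-n-1}\chi(\xi)D(\xi).
\end{align*}
The last equality uses $\dv(v^{-n}\nabla'v)=v^{-n-1}D(\xi)$. By assumption $\kappa\ge\frac n2$ and $\chi$ is strictly increasing. Hence $\chi D<0$ for $\xi\ne1$, and so $\xi\equiv1$. At its maximum and minimum points $v$ equals $1$, whence $v\equiv1$.\smallskip

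\noindent{\it Assertion 2.} Let $\zeta=\cos\theta$, where $\theta$ is the distance to a pole. The linearization of \eqref{SV} at $v=1$ is $\Delta'+n-2\chi'(1)$. Among functions of $\theta$, the Crandall--Rabinowitz theorem \cite{CR} gives a smooth branch issued from $\chi'(1)=0$. The function $\sqrt{1+s^2}+s\zeta$ solves \eqref{SV} exactly when $\chi$ is replaced by $0$. We therefore write the branch as
$$v=\sqrt{1+s^2}+s\zeta+s^2\phi_2+s^3\phi_3+O(s^4),\qquad\chi'(1)=\chi_1s^2+O(s^4),$$
with $\phi_j\perp\zeta$. The expansion of $\chi'(1)$ is even by the reflection $\theta\mapsto\pi-\theta$. Let $\chi_2=\chi''(1)$ and $\chi_3=\chi'''(1)$ at $M=M_0$. Since $\xi-1=2s\zeta+2s^2(1+\phi_2)+O(s^3)$, the orders $s^2$ and $s^3$ give
\begin{gather*}
(\Delta'+n)\phi_2=2\chi_2\zeta^2,\quad\text{that is}\quad\phi_2=\tfrac{2\chi_2}{n+2}\left(\tfrac2n-\zeta^2\right),\\
(\Delta'+n)\phi_3+\zeta\Delta'\phi_2-n\nabla'\zeta\cdot\nabla'\phi_2=2\chi_1\zeta+4\chi_2\zeta(1+\phi_2)+\tfrac43\chi_3\zeta^3 .
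\end{gather*}
Multiply the second equation by $\zeta$ and average. The means of $\zeta^2$ and $\zeta^4$ are $\frac1{n+1}$ and $\frac3{(n+1)(n+3)}$, and we obtain
$$(n+3)\chi_1=-6\chi_2-2\chi_3-\frac{4(6-n)}{n(n+2)}\chi_2^2 .$$
At $M_0$ we have $\chi_2=-(1-\beta)(\frac n2-\kappa)\in(-\frac n4,0)$ and $\chi_3=(\beta-2)\chi_2$. As $n\ge3$,
$$(n+3)\chi_1=2|\chi_2|\left(1+\beta-\frac{2(6-n)}{n(n+2)}|\chi_2|\right)>0 .$$
Thus $\tau>N-3$, that is $M(s)>M_0$, for small $s\neq0$.\qed

\subsection{Proof of Theorem C}

For large $n$, the radial and the axially symmetric equations are singular perturbation problems with a turning point at $\xi=1$. Each orbit that passes through it, a ``canard'', selects a value of $\delta$, and we compare these values. The constants below do not depend on $n$.\smallskip

\noindent{\it Step 1: Reduction.} Here $\kappa=kn$, $\beta=\frac12+\frac1{2kn}$, $\mu=(1-2k)n+O(1)$ and $c=kn+O(1)$. With $s=\sqrt\xi$, write
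$$\Psi=n\psi+\varrho,\qquad\psi=ks^2+(1-2k)s+k .$$
Then $\varrho(1)=0$, $\varrho'(1)=\delta$ and $|\varrho|+\xi|\varrho'|\le C(1+\xi)$. Also $\varrho$ is bounded in $C^2$ on compact subsets of $(0,\infty)$. We have
$$\psi-\xi=(1-s)\big((1-k)s+k\big),\qquad G:=\frac{2\psi'-1}{\psi-\xi}=\frac{1-2k}{s\big((1-k)s+k\big)} .$$
Hence $0<\xi G<\frac{1-2k}{1-k}$, $G(1)=1-2k$ and $G'(1)=-(1-\frac k2)G(1)$.

For a radial solution of \eqref{V}, set $m=n+1$ and $y=0$, with $a,b$ as in \eqref{ab}. For a solution $v(\theta)$ of \eqref{SV}, set $m=n$ and
$$y=v^2,\qquad a=v(v_{\theta\theta}+v),\qquad b=v(v_\theta\cot\theta+v).$$
In both cases $a+(m-1)b=\Psi$. On an arc where $a>0$ and $v$ increases, $\xi$ is a coordinate, and a prime will denote $d/d\xi$. Put $\sigma=\xi-y$, $e=a-b=\Psi-mb$ and $\varphi=e/(a\sigma)$. Differentiation gives $y'=y/a$ and $b'=\frac12+\frac\varphi2(b-\xi)$. Therefore
\begin{equation}\label{ode}
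e'=\frac n2(\psi-\xi)(G-\varphi)+\varrho'+\frac\varphi2(e-\varrho)-\frac{m-n}2(1-\xi\varphi).
\end{equation}
In terms of $t=\sigma\varphi$,
$$a=\frac\Psi{m(1-t)+t},\qquad e=\mathcal E(\xi,t):=\frac{t\Psi}{m(1-t)+t}.$$

\noindent{\it Step 2: The Liouville property.} Take $m=n+1$. For $L>0$ consider the curve
$$\bar t=\xi G+\frac Ln\,\frac{s-1}{s+1},\qquad\bar e=\mathcal E(\xi,\bar t),$$
and let $\bar a,\bar b$ now denote the corresponding values of $a,b$. For large $n$ they are positive and comparable to $1+\xi$. Let $\mathcal R$ be $\xi$ times the right-hand side of \eqref{ode} on this curve, minus $\xi\bar e'$. With $e_0=\frac{(1-2k)s}{k(s+1)}\psi$,
\begin{gather*}
\mathcal R\ge\frac{Lk}2(1-s)^2+\mathcal R_0-\frac{C_L}n(1+\xi),\\
\mathcal R_0=\xi\left(\varrho'+\frac G2(e_0-\varrho)-\frac{1-\xi G}2-e_0'\right).
\end{gather*}
We have $|\mathcal R_0|\le C(1+\xi)$, and near $\xi=1$,
$$\mathcal R_0=\delta-\tfrac1{8k}-\tfrac14+O(|\xi-1|).$$
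Choosing first $L$ and then $n$ large, we get $\mathcal R\ge c_1(1+\xi)$ with $c_1>0$.

As $\xi\to\infty$, $\bar b/\xi$ and $\bar b'$ have the same limit $\ell>0$. The lower bound on $\mathcal R$ then gives $2(\kappa-n\ell)>1+(\kappa-n\ell)-\ell$, by \eqref{ab}. This means $\ell<\frac\alpha{N-2}$.

The orbit of $U$ starts at $\xi=0$ with $e=0>\bar e(0)$. Since $\mathcal R>0$, it keeps $e>\bar e$, hence $b<\bar b$ and $a>\bar a$. If $U$ never vanished, then $V\to\infty$ by \eqref{rad}, and $\xi\to\infty$ by \eqref{ab}. We would eventually have
$$-\frac{rU'}U=\frac{\alpha\xi}b>N-2,$$
contrary to \eqref{rad}. So Proposition \ref{P1} applies.\smallskip

\noindent{\it Step 3: Shooting from the poles.} Take $m=n$. For $y_1\in(0,1)$ consider the reduced problem
\begin{equation}\label{red}
y'=\frac y\psi\big(1-(\xi-y)G\big),\qquad y(1)=y_1 .
\end{equation}
While $y<\xi$ we have $\frac k{1-k}\le\psi y'/y\le1$. To the left of $1$, $y$ stays bounded away from $0$. To the right, since $\psi\sim k\xi$, it grows at least like a power of $\xi$ larger than $1$. So $y$ first meets the diagonal $y=\xi$ at two points $\xi_-<1<\xi_+$. There $\sigma'=1-\xi/\psi\neq0$, so $\xi_\pm$ depend continuously on $y_1$.

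Let $v_-$ be the solution of \eqref{SV} regular at $\theta=0$ with $v_-(0)^2=\xi_-$. Let $v_+$ be the one regular at $\theta=\pi$ with $v_+(\pi)^2=\xi_+$. For large $n$, both increase with $\theta$ near their pole. There $y$ and $\varphi$ are smooth functions of $\xi$, because $\xi,y,e,\sigma$ are smooth even functions of the distance to the pole. By \eqref{ode}, $f=\varphi-G$ satisfies
\begin{gather}
\sigma\,\mathcal E_t\,f'=-\frac n2(\psi-\xi)f+P,\label{f}\\
P=\varrho'+\frac\varphi2(e-\varrho)-\mathcal E_\xi-\mathcal E_t\,(\sigma'\varphi+\sigma G'),\qquad\sigma'=1-\frac ya .\notag
\end{gather}
When $|f|$ is small and $\xi$ lies in a compact set, $\mathcal E_t$ is bounded above and below by positive constants, and $P(\xi,y,f)$ is bounded in $C^1$.

Put $w=\big(1-(1-2k)(1-y_1)\big)^{-1}$. At $(\xi,y,f)=(1,y_1,0)$ we have, up to $O(1/n)$,
$$e=w-1,\quad\mathcal E_\xi=\frac{w-1}2,\quad\mathcal E_t=w^2,\quad\sigma'G+\sigma G'=\frac{w-1}w\left(\frac1w-\frac{3k}2\right).$$
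Hence
$$P(1,y_1,0)=\delta-\delta_*(y_1)+O(1/n),\qquad\delta_*(y_1)=(w-1)\left(1+k-\tfrac32kw\right).$$

At the pole $\sigma=e=0$, and \eqref{f} is a linear equation for $f$, which gives $f=O(1/n)$. Now follow $v_\pm$ towards $\xi=1$. The first term on the right of \eqref{f} pushes $f$ towards $0$, and $|\psi-\xi|\ge c_2|\xi-1|$. So the bound $|f|\le Cn^{-1/2}$ is preserved while $|\xi-1|\ge n^{-1/2}$. As long as such a bound holds, $y$ is $C^1$-close to the solution of \eqref{red}, and $\sigma$ remains positive. On the remaining interval $\sigma$ is bounded below, so $|f|$ increases by at most $Cn^{-1/2}$. Thus both solutions reach $\xi=1$, with
$$y_\pm(1)=y_1+O(n^{-1/2}).$$
Along the way $\theta$ stays in $(0,\pi)$, because $\cot\theta=(b-y)/\sqrt{y\sigma}$.

The functions $\sqrt n\,f_\pm(1+x/\sqrt n)$ are bounded on their half-lines $\pm x\ge0$. They converge locally uniformly to the unique bounded solution there of
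$$\Lambda\Phi_x=\frac x4\Phi+\delta-\delta_*(y_1),\qquad\Lambda=(1-y_1)w^2 .$$
Solving this equation, we find
\begin{equation}\label{jump}
\sqrt n\,f_\pm(1)\longrightarrow\mp\sqrt{2\pi/\Lambda}\,\big(\delta-\delta_*(y_1)\big),
\end{equation}
uniformly for $y_1$ in compact subsets of $(0,1)$.\smallskip

\noindent{\it Step 4: Matching.} As $y_1$ ranges over $(0,1)$, $w$ ranges over $(1,\frac1{2k})$. So $\delta_*\to0$ as $y_1\to1$, while $\delta_*$ attains the value $\frac{(2-k)^2}{24k}$ at $w=\frac{2+5k}{6k}$. Choose an interval $I\Subset(0,1)$ such that $\delta-\delta_*$ has opposite signs at its two ends.

For $(y_1,\varepsilon)\in I\times[-\varepsilon_0,\varepsilon_0]$, construct $v_-$ from the value $y_1+\varepsilon$ and $v_+$ from the value $y_1-\varepsilon$. Consider the continuous map
$$(y_1,\varepsilon)\longmapsto\big(f_-(1)-f_+(1),\ y_-(1)-y_+(1)\big).$$
Take $\varepsilon_0$ small and then $n$ large. By \eqref{jump}, the first component has opposite signs on the two sides $y_1\in\partial I$. The second has opposite signs on the sides $\varepsilon=\pm\varepsilon_0$. By the Poincar\'e--Miranda theorem the map has a zero.

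At this zero, $v_-$ and $v_+$ have the same $y$ and $\varphi$ at $\xi=1$. They therefore have the same $b$, and the same $\theta$, $v$ and $v_\theta>0$. They join into a smooth, positive, non-constant solution of \eqref{SV}.\qed

\end{document}
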